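\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{Lipschitz continuity is the threshold for wide-sense regeneration of Harris recurrent diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{qu2026} showed that a Harris recurrent Markov process in continuous time need not be wide-sense regenerative. We find the exact regularity at which this can happen for stochastic differential equations. For every modulus of continuity weaker than the Lipschitz one, we construct a Harris recurrent Feller diffusion on the three-dimensional torus, with smooth diffusion coefficient and a drift of that modulus, that is not wide-sense regenerative from any initial state. Conversely, every Harris recurrent diffusion with locally Lipschitz coefficients is wide-sense regenerative, in any dimension and however degenerate its noise. The converse rests on a constant rank principle for Sobolev functionals of Brownian motion.
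\end{abstract}

\section{Introduction}

Regeneration is what makes renewal theory available for the study of a recurrent Markov model. For chains, it follows from the recurrence condition of \citet{harris1956} by the splitting method of \citet{athreya1978} and \citet{nummelin1978}. In continuous time, Harris recurrence yields one-dependent cycles \citep{sigman1990}, and \citet{glynn2011} posed the problem of whether it yields wide-sense regeneration. \citet{qu2026} proved that it does not. Their counterexample is a process with jumps on the product of a Cantor set and a circle, so it leaves the problem open for diffusions.

We show that for diffusions the answer depends on the modulus of continuity of the coefficients. It is positive for Lipschitz coefficients, with no ellipticity or bracket condition, and negative for every weaker modulus.

\textbf{Recurrence and regeneration.}
Throughout, $X$ is a time-homogeneous strong Markov process with c\`adl\`ag paths in a Polish space $\cS$. Its law from $x$ is $P_x$, its transition function $P_t(x,\cdot)$ is Borel in $(t,x)$, and $\Theta_tX=X(t+\cdot)$. We use the same two notions as \citet{qu2026}.

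\begin{definition}[Harris recurrence]
We call $X$ \emph{Harris recurrent} if, for some nonzero $\sigma$-finite measure $\eta$, every Borel set of positive $\eta$-measure is occupied for an infinite amount of time, $P_x$-almost surely for all $x$.
\end{definition}

\begin{definition}[Wide-sense regeneration]
We call $X$ \emph{wide-sense regenerative} under $P_x$ if there are finite randomized stopping times $0\le R_0<R_1<\cdots$ such that each $\Theta_{R_n}X$ is independent of $R_n$ and has a law that does not depend on $n$. The regeneration is of \emph{renewal type} if the pair $(\Theta_{R_n}X,(R_{n+j}-R_n)_{j\ge1})$ is independent of $(R_0,\dots,R_n)$ and has a law that does not depend on $n$.
\end{definition}

Our negative result excludes the weaker property, and our positive result establishes the stronger one.

\textbf{The threshold for diffusions.}
Consider the It\^o equation
\begin{equation}\label{sde}
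dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t),
\end{equation}
where $W$ is a finite-dimensional Brownian motion. We ask:
\[
\textit{How regular must $b$ and $\sigma$ be for Harris recurrence to imply wide-sense regeneration?}
\]
A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function $f$ is \emph{$\omega$-continuous} if $|f(x)-f(y)|\le C\omega(|x-y|)$ for some $C$. By concavity, either $\omega(r)=O(r)$ or $\omega(r)/r\to\infty$ as $r\downarrow0$. It is convenient to let $\T=\R/4\Z$.

\begin{theorem}\label{thm_neg}
Let $d\ge3$, and let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\downarrow0$. There are an $\omega$-continuous $b$ and a $C^\infty$ coefficient $\sigma$ on $\T^d$ with the following properties. Equation \eqref{sde} has a pathwise unique strong solution from every point, and this solution is a Feller process, Harris recurrent with respect to Lebesgue measure. For every $x\in\T^d$, it is not wide-sense regenerative under $P_x$, and the laws $P_t(x,\cdot)$, $t\ge0$, are pairwise mutually singular.
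\end{theorem}

\begin{theorem}\label{thm_pos}
Let $d\ge1$, and let $\cS$ be $\T^d$ or an open subset of $\R^d$. Suppose that $b$ and $\sigma$ are locally Lipschitz on $\cS$ and that the solution of \eqref{sde} does not explode. If $X$ is Harris recurrent, then it is wide-sense regenerative of renewal type under every $P_x$, and the law of $X(R_0)$ can be taken to be the same for all $x$.
\end{theorem}

Thus, for $d\ge3$, all Harris recurrent diffusions on $\T^d$ with $\omega$-continuous coefficients are wide-sense regenerative \emph{if and only if} $\omega(r)=O(r)$. Theorem \ref{thm_pos} includes null recurrent processes, and its proof also covers reflected Brownian motions with a Lipschitz Skorokhod map (Section \ref{sec_reflect}). Our counterexample needs three coordinates, and we have not determined whether one with continuous coefficients exists on $\T^2$.

In the counterexample, an angle travels around a circle while two other coordinates take turns diffusing. Between turns, the angle is delayed by a function of both coordinates. This function is $\omega$-continuous, yet its values on a set of full measure are linearly independent over the rationals. For Theorem \ref{thm_pos}, we start the process at a point where the maximal rank of the Malliavin derivative is smallest. The same rank is then attained after any restart, and this forces the restarted and original laws to overlap.

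\textbf{Earlier work.}
The idea of recording a path through rationally independent edge lengths is due to \citet{qu2026}, as is the time rigidity property that we prove for our example. We realize their mechanism in a diffusion and derive rigidity by a different argument, which compares four paths. Regeneration of degenerate diffusions is usually obtained from a full-rank condition, such as H\"ormander's (see \citealp{ichihara1974}) or the existence of a control with surjective endpoint differential (see \citealp{cheng2026} for a recent version). For Lipschitz coefficients, full Malliavin rank gives a density \citep{bouleau1991}. Lemma \ref{lem_rank} replaces that criterion when the rank is not full. It uses the classical Piola identity for Jacobian minors; in finite dimensions, Sobolev maps of bounded rank were studied with the related theory of currents by \citet{jerrard2017}. The passage from overlapping laws to a minorization adapts the small set argument in \citet[Section 5.2]{meyn2009}.

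Section \ref{sec_counter} defines the counterexample, Section \ref{sec_harris} proves its recurrence, and Section \ref{sec_regen} completes the proof of Theorem \ref{thm_neg}. Theorem \ref{thm_pos} is proved in Section \ref{sec_pos}. Section \ref{sec_function} constructs the delay function, and Section \ref{sec_details} supplies technical details.

\section{Construction of the Diffusion}\label{sec_counter}

Fix $d$ and $\omega$ as in Theorem \ref{thm_neg}. The delays come from the next lemma, whose proof is in Section \ref{sec_function}.

\begin{lemma}[Independent delays]\label{lem_g}
There are an $\omega$-continuous $g:\T^{d-1}\to[0,1]$ and a Borel set $E\subset\T^{d-1}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $E$ has full measure in every circle parallel to a coordinate axis;
\item if $e_1,\dots,e_k\in E$ are distinct and $q_1,\dots,q_k$ are integers, not all zero, then $\sum_iq_ig(e_i)$ is irrational.
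\end{enumerate}
\end{lemma}

Let $a\in C^\infty(\R)$ be positive on $(0,1)$ and zero elsewhere, with $\int a=1$. Put $a_j(\theta)=\sum_{n\in\Z}a(\theta-j-4n)$ for $j=0,1,2,3$. Write $X=(\theta,U,V)\in\T\times\T^{d-2}\times\T$, and consider
\begin{equation}\label{example}
d\theta=\frac{dt}{1+(a_1(\theta)+a_3(\theta))\,g(U,V)},\qquad
dU=a_0(\theta)\,dW',\qquad dV=a_2(\theta)\,dW'',
\end{equation}
where $W'$ and $W''$ are independent Brownian motions of dimensions $d-2$ and $1$. The drift is $\omega$-continuous and the diffusion coefficient is smooth.

Lift $\theta$ to $\R$. In any solution it increases at a speed that is at most one and bounded away from zero. On $[j,j+1]$ with $j$ even, its speed is one, and one of $U,V$ moves by a Wiener integral with deterministic integrand while the other stays fixed. On $[j,j+1]$ with $j$ odd, both $U$ and $V$ stay fixed. There $\theta$ solves an ordinary differential equation with a smooth coefficient and crosses the interval in time $1+g(U,V)$. This description constructs a strong solution and shows that it is pathwise unique. Uniqueness for bounded continuous coefficients implies the strong Markov and Feller properties \citep[Chapters 6 and 11]{stroock1979}.

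We now associate with $X$ a path in the complete bipartite graph whose vertex set is the disjoint union of $\T^{d-2}$ and $\T$. The edge joining $u$ and $v$ is identified with $(u,v)\in\T^{d-1}$ and is given the length $2+g(u,v)$. Let $L(\Pi)$ be the total length of a finite path $\Pi$.

For $y=(\theta,u,v)$, let $\bar\theta\in[0,2)$ be the residue of $\theta$ modulo $2$, and set
\[
\beta(y)=\begin{cases}v,&\theta\in[0,2),\\ u,&\theta\in[2,4),\end{cases}
\qquad
\alpha(y)=\bar\theta+g(u,v)\int_0^{\bar\theta}a(r-1)\,dr.
\]
A \emph{stage} is a time interval during which the lifted angle lies in some $[2i,2i+2)$. Number the stages so that time zero belongs to stage $1$. The vertex $\beta(X(t))$ is constant during stage $n+1$; call it $\xi_n$. At the end of stage $n$, the pair $(U,V)$ is the edge $e_n$ joining $\xi_{n-1}$ and $\xi_n$, and a complete stage lasts $2+g(e_n)$. For $t$ in stage $n+1$, let $\Pi(t)=(\xi_0,\dots,\xi_n)$. If $X(0)=x$, then
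\begin{equation}\label{clock}
L(\Pi(t))=t+\alpha(x)-\alpha(X(t)),\qquad \Pi(t)\text{ ends at }\beta(X(t)).
\end{equation}
The stages end at hitting times of the lifted angle, so $\Pi(t)$ is a Borel function of $(t,X)$.

\section{Recurrence of the Diffusion}\label{sec_harris}

\begin{proposition}\label{prop_harris}
The solution of \eqref{example} is Harris recurrent with respect to Lebesgue measure.
\end{proposition}

\begin{proof}
Fix the initial state and a Borel set $A\subset\T^d$ of positive measure, with sections $A_r=\{e:(r,e)\in A\}$. For $r\ge\theta(0)$, let $\Xi(r)$ be the value of $(U,V)$ when the lifted angle equals $r$. For fixed $r$, the sequence $(\Xi(r+4n))_{n\ge0}$ is a random walk on $\T^{d-1}$ with nondegenerate wrapped Gaussian steps. The step density is bounded below, so the walk almost surely visits $A_r$ infinitely often whenever $A_r$ has positive measure. This is the case for a set of $r$ of positive measure. As the angle has speed at most one, Fubini's theorem gives
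\[
\int_0^\infty I(X(t)\in A)\,dt\ge\int_{\theta(0)}^{\theta(0)+4}\sum_{n\ge0}I(\Xi(r+4n)\in A_r)\,dr=\infty\quad\text{a.s.}\qedhere
\]
\end{proof}

\section{Failure of Wide-sense Regeneration}\label{sec_regen}

Fix the initial state $x$. Let $n_0=0$ if its angle satisfies $\bar\theta<1$, and let $n_0=1$ otherwise. The vertices $\xi_0,\dots,\xi_{n_0}$ are deterministic. For $n>n_0$, the conditional law of $\xi_n$ given the earlier vertices has a density.

Call a finite simple path \emph{admissible} if it follows $\xi_0,\dots,\xi_{n_0}$ for as long as it is defined and all its edges after the first $n_0$ lie in $E$. The conditional densities, Lemma \ref{lem_g}(i) and Fubini's theorem give two facts.
\begin{enumerate}[label=(\alph*)]
\item Under $P_x$, almost surely every $\Pi(t)$ is admissible.
\item Under $P_x\otimes P_x$, almost surely the two vertex sequences share only $\xi_0,\dots,\xi_{n_0}$.
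\end{enumerate}

Our first step is to show that two such paths cannot exchange their endpoints while keeping the same total length, except in the trivial way.

\begin{lemma}[Exchange]\label{lem_exchange}
Let $\Pi_{ij}$, $i,j\in\{1,2\}$, be admissible paths such that $\Pi_{1j}$ and $\Pi_{2j}$ end at the same vertex for each $j$. Suppose that $\Pi_{11}$ and $\Pi_{22}$ share no vertex outside $\{\xi_0,\dots,\xi_{n_0}\}$ and that
\begin{equation}\label{exchange}
L(\Pi_{11})+L(\Pi_{22})=L(\Pi_{12})+L(\Pi_{21}).
\end{equation}
Then $\Pi_{21}=\Pi_{11}$.
\end{lemma}

\begin{proof}
If $n_0=1$, an admissible path contains the deterministic edge $e_1$ exactly when it does not end at $\xi_0$. That edge therefore occurs equally often on the two sides of \eqref{exchange}, and we cancel it. In either case all remaining edges lie in $E$, and \eqref{exchange} says that an integer combination of their $g$-values is an integer. By Lemma \ref{lem_g}(ii), every edge occurs equally often on the two sides. Hence $\Pi_{21}$ is contained in $\Pi_{11}\cup\Pi_{22}$. This union is a tree, in which $\Pi_{21}$ and $\Pi_{11}$ are simple paths with the same endpoints.
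\end{proof}

We can now prove the rigidity property of \citet{qu2026} for our diffusion, in a form that survives a change of measure.

\begin{proposition}[Time rigidity]\label{prop_rigid}
Let $X$ and a finite random time $T$ be defined on any probability space, with the law of $X$ absolutely continuous with respect to $P_x$. If $T$ and $X(T)$ are independent, then the law of $T$ is a point mass.
\end{proposition}

\begin{proof}
Take independent variables $T_1,T_2,Y_1,Y_2$, with each $T_i$ distributed as $T$ and each $Y_j$ as $X(T)$. Given these, draw four paths $\Pi_{ij}$ independently, using for $\Pi_{ij}$ the regular conditional law of $\Pi(T)$ given $(T,X(T))=(T_i,Y_j)$. By the assumed independence, each triple $(T_i,Y_j,\Pi_{ij})$ has the law of $(T,X(T),\Pi(T))$. Also, $\Pi_{11}$ and $\Pi_{22}$ are independent.

Facts (a) and (b) are preserved by absolute continuity. By \eqref{clock}, almost surely $\Pi_{ij}$ ends at $\beta(Y_j)$ and
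\[
L(\Pi_{ij})=T_i+\alpha(x)-\alpha(Y_j).
\]
So all hypotheses of Lemma \ref{lem_exchange} hold almost surely. Thus $\Pi_{21}=\Pi_{11}$, which gives $T_2=T_1$. Two independent copies of $T$ can agree almost surely only if $T$ is constant.
\end{proof}

\begin{corollary}\label{cor_sing}
If $s\ne t$, then $P_s(x,\cdot)$ and $P_t(x,\cdot)$ are mutually singular.
\end{corollary}

\begin{proof}
Otherwise some probability measure $\nu$ is absolutely continuous with respect to both. Choose $T$ uniformly from $\{s,t\}$. Given $T=r$, let $X$ have density $(d\nu/dP_r(x,\cdot))(X(r))$ with respect to $P_x$. Then $X(T)$ has conditional law $\nu$ for both values of $T$, contrary to Proposition \ref{prop_rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_neg}]
Only the absence of regeneration remains to be shown. Regeneration times $R_0<R_1$ would be independent of $X(R_0)$ and $X(R_1)$, respectively, and hence constant by Proposition \ref{prop_rigid}. Then $P_{R_0}(x,\cdot)=P_{R_1}(x,\cdot)$, which Corollary \ref{cor_sing} excludes.
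\end{proof}

\section{Regeneration under Lipschitz Coefficients}\label{sec_pos}

We first give a regeneration criterion for general Markov processes. We then verify it for processes that are Sobolev functionals of Brownian motion. Both parts use Doob's theorem that, for kernels on a Polish space, the density in the Lebesgue decomposition has a jointly measurable version \citep[V.58]{dellacherie1982}.

\subsection{A criterion for regeneration}

\begin{proposition}[Overlap criterion]\label{prop_crit}
Let $X$ be Harris recurrent. Suppose that, for some $x_0$ and with $\lambda_t=P_t(x_0,\cdot)$,
\begin{equation}\label{overlap}
\begin{gathered}
\text{for every $s\ge0$ and $\lambda_s$-almost every $z$, there is $t>s$}\\
\text{such that $P_{t-s}(z,\cdot)$ and $\lambda_t$ are not mutually singular.}
\end{gathered}
\end{equation}
Then $X$ is wide-sense regenerative of renewal type under every $P_x$, with the same law of $X(R_0)$ for all $x$.
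\end{proposition}

\begin{proof}
\emph{Step 1: recurrent sets.}
We may assume that $\eta$ is a probability measure. Let $\bar P=\int_0^\infty e^{-t}P_t\,dt$ and $\psi=\eta\bar P$. Inspect $X$ at the points of an independent unit rate Poisson process; the inspected chain has kernel $\bar P$. If $\psi(A)>0$, then $\{\bar P(\cdot,A)\ge\delta\}$ has positive $\eta$-measure for some $\delta>0$. This set is occupied for an infinite time, so the inspected chain visits it infinitely often. By the conditional Borel--Cantelli lemma, the chain visits $A$ infinitely often, almost surely from every $x$. In particular, $\bar P(x,A)>0$ for every $x$.

\emph{Step 2: minorization.}
Choose a Borel set $\cS_0$ with $\psi(\cS_0)=1$ on which $\bar P(x_0,\cdot)$ is absolutely continuous with respect to $\psi$. By Step 1,
\[
\kappa(ds,dz)=e^{-s}I(z\in\cS_0)\,\lambda_s(dz)\,ds
\]
is a nonzero finite measure. Its second marginal is absolutely continuous with respect to $\psi$.

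The overlap in \eqref{overlap} persists when $t$ increases, so $t$ may be taken to be an integer. For an integer $t>s$, let $p_t(s,z,\cdot)$ be the minimum of $1$ and the density of the $\lambda_t$-absolutely continuous part of $P_{t-s}(z,\cdot)$. Put $p_t(s,z,\cdot)=0$ for $s\ge t$. Two applications of \eqref{overlap} give integers $t<t'$ with
\[
\iint\big\langle p_t(s,z,\cdot),\,p_{t'}(t,\cdot,y)\big\rangle_{L^2(\lambda_t)}\,\kappa(ds,dz)\,\lambda_{t'}(dy)>0.
\]
The two arguments of the inner product are Borel maps into the separable space $L^2(\lambda_t)$. Consider the images of $\kappa$ and $\lambda_{t'}$ under these maps. Their supports contain two points with positive inner product. Taking small neighborhoods of these points, we obtain $\delta>0$ and sets $A$ and $B$, with $\kappa(A)>0$ and $\lambda_{t'}(B)>0$, such that the inner product is at least $\delta$ on $A\times B$. By inner regularity, we may take $A$ to be a compact subset of $[0,t)\times\cS$. The Chapman--Kolmogorov equation gives
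\[
P_{t'-s}(z,dy)\ge\delta I(y\in B)\,\lambda_{t'}(dy),\qquad(s,z)\in A.
\]
The projection $K$ of $A$ onto $\cS$ is compact, and $\psi(K)>0$. The function $h(z)=t'-\min\{s:(s,z)\in A\}$ is positive and upper semicontinuous on $K$. With $\varepsilon=\delta\lambda_{t'}(B)$ and $\phi=\lambda_{t'}(\cdot\mid B)$, we have
\begin{equation}\label{minor}
P_{h(z)}(z,\cdot)\ge\varepsilon\phi,\qquad z\in K.
\end{equation}

\emph{Step 3: splitting.}
Let $r(z,y)\in[0,1]$ be a Borel version of $\varepsilon\,(d\phi/dP_{h(z)}(z,\cdot))(y)$. Begin a trial at the first inspection time $\tau$ with $X(\tau)\in K$, and end it at $\tau'=\tau+h(X(\tau))$. Using an independent uniform variable, declare it a success with probability $r(X(\tau),X(\tau'))$. Repeat with the inspections after $\tau'$. By Step 1 there are infinitely many trials. For each of them, with $\mathcal G_\tau$ the whole history up to its start, the strong Markov property gives
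\[
P(\text{success},\,X(\tau')\in\cdot\mid\mathcal G_\tau)=\varepsilon\phi.
\]
So there are infinitely many successes. Let $R_0<R_1<\cdots$ be the end times of the successful trials. Since $\tau'$ is $\mathcal G_\tau$-measurable, summing over the trials shows that $X(R_n)$ has law $\phi$ and is independent of $(R_0,\dots,R_n)$. After $R_n$, the process and the trials restart from $X(R_n)$ with fresh randomness. This is regeneration of renewal type.
\end{proof}

The lag in \eqref{minor} cannot in general be constant, as uniform rotation of a circle shows.

\subsection{A constant rank principle}

Let $(\Omega,P)$ be Wiener space, $H$ its Cameron--Martin space, and $W(h)$ the Wiener integral of $h\in H$. We write $D$ for the Malliavin derivative, $\partial_hF=\langle DF,h\rangle$, and $\D=\bigcap_{p<\infty}\D^{1,p}$. Recall that $D$ is closed, that smooth cylindrical functionals are dense in $\D^{1,p}$, and that $DG=0$ almost surely on $\{G=0\}$ \citep[Chapter 1]{nualart2006}.

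A random vector $F$ in $\R^d$ is \emph{locally Sobolev} if there are $F_n\in\D^d$ and $\chi_n\in\D$ such that $F=F_n$ almost surely on $\{\chi_n\ne0\}$ and the union of these events has probability one. Setting $DF=DF_n$ on $\{\chi_n\neq0\}$ defines a random linear map $DF:H\to\R^d$.

Cutting the Brownian path at a time $s$ gives $w=(w_1,w_2)\in\Omega_1\times\Omega_2$, where $w_2=w(s+\cdot)-w(s)$, and $H=H_1\oplus H_2$. We write $P_i$ and $\E_i$ for probability and expectation on $\Omega_i$ when no confusion with the transition function is possible, and $D_2F$ for the restriction of $DF$ to $H_2$.

We need a dimension-free bound that is a known consequence of Gaussian isoperimetry; see \citet{ledoux1988}.

\begin{lemma}[Uniform integrability]\label{lem_ui}
There is a function $\epsilon(M)$, tending to zero as $M\to\infty$, such that for all $M\ge2$, $G\in\D^{1,2}$ and events $A$,
\[
\E[|G|;A]\le\big(MP(A)+\epsilon(M)\big)\big(\E|G|+\E|DG|\big).
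\]
\end{lemma}

\begin{proof}
By density, assume that $G$ is smooth and cylindrical, and normalize so that $\E|G|+\E|DG|=1$. Let $\mathcal I(p)$ be the standard normal density at its $p$-quantile. The isoperimetric inequality \citep{borell1975,sudakov1978} and the coarea formula give $\int_\R\mathcal I(P(G>r))\,dr\le\E|DG|\le1$. For $r\ge M$ we have $P(G>r)\le1/M$. Therefore
\[
\E(G-M)_+=\int_M^\infty P(G>r)\,dr\le\sup_{0<p\le1/M}\frac{p}{\mathcal I(p)},
\]
and the right side tends to zero. The same bound holds for $-G$. Now use $|G|\le M+(|G|-M)_+$.
\end{proof}

For a smooth map, the constant rank theorem says that near a point of maximal rank $k$, any $k$ directions in which the map is nondegenerate already sweep out its local image. Here is a measure-theoretic version that needs only one weak derivative.

\begin{lemma}[Maximal rank]\label{lem_rank}
Let $F$ be locally Sobolev, with $\rank DF\le k$ almost surely. For almost every $w_1$ such that $P_2(\rank D_2F(w_1,\cdot)=k)>0$, the law of $F(w_1,\cdot)$ and $\Law(F)$ are not mutually singular.
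\end{lemma}

\begin{proof}
Fix $n$, coordinates $i_1,\dots,i_k$, and vectors $h_1,\dots,h_k$ from a fixed orthonormal basis of $H_2$. Fix also $G$ from a countable family of smooth bounded cylindrical functionals that is dense in $L^2(\Omega_2)$. Put
\[
\chi=\chi_nG,\qquad J=\det(\partial_{h_j}F^{i_l})_{1\le l,j\le k},\qquad \tau_{w_1}(f)=\E_2[\chi Jf(F)],
\]
with $J=1$ if $k=0$. For almost every $w_1$, $\tau_{w_1}$ is a finite signed measure on $\R^d$, absolutely continuous with respect to the law of $F(w_1,\cdot)$. We claim that
\begin{equation}\label{claim}
\tau_{w_1}\ll\Law(F)\quad\text{for almost every }w_1.
\end{equation}
This will prove the lemma. Indeed, only countably many choices were made. If $D_2F(w_1,\cdot)$ has rank $k$ with positive probability, then $\chi_nJ(w_1,\cdot)$ is a nonzero element of $L^2(\Omega_2)$ for one of the choices, and so $\tau_{w_1}(1)\ne0$ for some $G$.

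Both $\chi$ and $D\chi$ vanish almost surely outside $\{\chi\ne0\}$. We may therefore replace $F$ by $F_n$ in the following calculation.

\emph{Step 1: differentiating $\tau(f)$ without differentiating $f$.}
Let $h_0\in H_1$. For $0\le j\le k$, let $J_j$ be the determinant of the matrix $(\partial_{h_c}F^{i_l})_{1\le l\le k,\,0\le c\le k}$ with column $j$ deleted, so that $J_0=J$. For a scalar functional $Y$, put
\[
\Delta(Y)=\sum_{j=0}^k(-1)^jJ_j\,\partial_{h_j}Y.
\]
This is the Jacobian determinant of $(Y,F^{i_1},\dots,F^{i_k})$ in the directions $h_0,\dots,h_k$.

Let $f\in C_b^\infty(\R^d)$, and suppose for the moment that $F$ and $\chi$ are arbitrary smooth cylindrical functionals. Equality of mixed derivatives gives the Piola identity $\sum_j(-1)^j\partial_{h_j}J_j=0$, and hence
\[
\sum_{j=0}^k(-1)^j\partial_{h_j}\big(\chi f(F)J_j\big)=f(F)\Delta(\chi)+\chi\sum_{i=1}^d\partial_if(F)\Delta(F^i).
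\]
Apply $\E_2$, and use $\E_2[\partial_{h_j}Y]=\E_2[W(h_j)Y]$ for $j\ge1$. We obtain
\begin{equation}\label{ibp}
\partial_{h_0}\tau(f)=\E_2[f(F)\langle Z,h_0\rangle]+\sum_{i=1}^d\E_2[\chi\,\partial_if(F)\Delta(F^i)],
\end{equation}
where the $H_1$-valued random variable $Z$ is defined by
\[
\langle Z,h_0\rangle=\Delta(\chi)-\chi\sum_{j=1}^k(-1)^jW(h_j)J_j.
\]
Each of $\Delta(\chi)$, $\Delta(F^i)$ and $J_j$ ($j\ge1$) is the inner product of $h_0$ with an $H_1$-valued polynomial in $DF$ and $D\chi$. Now approximate the given $F_n$ and $\chi$ by smooth cylindrical functionals in $\D^{1,p}$, with $p$ large. Then $\tau(f)$ converges in $L^2(\Omega_1)$, and the right side of \eqref{ibp} converges in $L^2(\Omega_1;H_1)$. In the limit, $\Delta(F^i)$ is a determinant of order $k+1$ formed from $DF$, so it vanishes on $\{\chi\ne0\}$. Closedness of $D$ yields
\begin{equation}\label{derivative}
\tau(f)\in\D^{1,2}(\Omega_1),\qquad D\tau(f)=\E_2[f(F)Z],
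\end{equation}
with $Z\in L^2(\Omega;H_1)$ not depending on $f$. By bounded convergence and closedness, \eqref{derivative} extends to every bounded Borel $f$.

\emph{Step 2: absolute continuity.}
The finite measure $\mu(B)=\E[|\chi J|+|Z|;F\in B]$ is absolutely continuous with respect to $\Law(F)$. By \eqref{derivative},
\[
\E_1|\tau(B)|+\E_1|D\tau(B)|\le\mu(B).
\]
Let $Q(dw_1,dy)=P_1(dw_1)\tau_{w_1}(dy)$. Any finite union $\Gamma$ of measurable rectangles can be written as $\bigcup_iA_i\times B_i$ with the $B_i$ disjoint. Applying Lemma \ref{lem_ui} to each $\tau(B_i)$ and summing,
\[
|Q(\Gamma)|\le M\,(P_1\otimes\mu)(\Gamma)+\epsilon(M)\,\mu(\R^d).
\]
The monotone class theorem extends this bound to all measurable $\Gamma$. Letting $M\to\infty$ shows that $Q\ll P_1\otimes\mu$. Testing the density on a countable algebra that generates the Borel sets of $\R^d$, we conclude that $\tau_{w_1}\ll\mu$ for almost every $w_1$. This proves \eqref{claim}.
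\end{proof}

\subsection{Sobolev flows}

Let $\cS$ be a Polish subset of $\R^d$. We say that $X$ has a \emph{Sobolev flow} if there is a Borel map $(t,x,w)\mapsto\Phi_t(x,w)\in\cS$ such that:
\begin{enumerate}[label=(\roman*)]
\item for each $x$, the process $(\Phi_t(x,W))_{t\ge0}$ is adapted and is a version of $X$ under $P_x$;
\item for all $x,s,t$, with $w$ cut at time $s$, almost surely $\Phi_{s+t}(x,w)=\Phi_t(\Phi_s(x,w),w_2)$;
\item every $\Phi_t(x,\cdot)$ is locally Sobolev.
\end{enumerate}

\begin{proposition}\label{prop_flow}
If $X$ has a Sobolev flow, then \eqref{overlap} holds for some $x_0$.
\end{proposition}

\begin{proof}
Let $q_j(t,z)=P(\rank D\Phi_t(z,\cdot)\ge j)$. Let $k(z)\in\{0,\dots,d\}$ be the largest $j$ such that $q_j(t,z)>0$ for a set of $t$ of positive Lebesgue measure. Choose $x_0$ to minimize $k(\cdot)$, and put $k=k(x_0)$.

Fix $s\ge0$. For Lebesgue-almost every $t>s$, the vector $F=\Phi_t(x_0,\cdot)$ satisfies $\rank DF\le k$ almost surely. For almost every $w_1$, with $z=\Phi_s(x_0,w_1)$, the law of $F(w_1,\cdot)$ is $P_{t-s}(z,\cdot)$, and
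\begin{equation}\label{restart}
P_2(\rank D_2F(w_1,\cdot)\ge k)=q_k(t-s,z).
\end{equation}
This identity and the Borel measurability of $q_j$ are checked in Section \ref{sec_meas}. By Lemma \ref{lem_rank}, the Borel set
\[
\{(t,z):t>s,\ q_k(t-s,z)>0,\ P_{t-s}(z,\cdot)\perp\lambda_t\}
\]
has a $\lambda_s$-null section for almost every $t$. By Fubini's theorem, it has a Lebesgue-null section for $\lambda_s$-almost every $z$. But $k(z)\ge k$ for every $z$, so $q_k(t-s,z)>0$ for a set of $t$ of positive measure. This gives \eqref{overlap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
The solution is strong Markov, and Section \ref{sec_lip} shows that it has a Sobolev flow. Apply Propositions \ref{prop_flow} and \ref{prop_crit}.
\end{proof}

\section{A Function with Rationally Independent Values}\label{sec_function}

We prove Lemma \ref{lem_g} by summing Cantor staircases with rapidly decreasing weights. The use of such series to produce independent numbers goes back to \citet{neumann1928}.

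\emph{A staircase.}
Normalize $\omega(1)=1$, and define $\ell_n$ by $\omega(\ell_n)=2^{-n}$. Concavity gives $\ell_{n+1}\le\ell_n/2$. Starting from $[0,1]$, replace each interval of level $n$ by its two end subintervals of length $\ell_{n+1}$. Let $c:\R\to[0,1]$ be the distribution function of the measure that gives mass $2^{-n}$ to every interval of level $n$.

An interval of length $r\in[\ell_{n+1},\ell_n)$ meets at most two intervals of level $n$. The increment of $c$ over it is therefore at most $2^{1-n}\le4\omega(r)$, so $c$ is $\omega$-continuous. Moreover, $2^nc$ is an integer outside the intervals of level $n$, whose total length is
\[
2^n\ell_n=\ell_n/\omega(\ell_n)\longrightarrow0.
\]
This is where we use the hypothesis on $\omega$.

\emph{Bumps.}
For a rational point $z\in\T^{d-1}$ and a rational $r\in(0,1)$, put $f(e)=c(2-|e-z|^2/r^2)$. This function is $\omega$-continuous, equals $1$ when $|e-z|\le r$, and vanishes when $|e-z|\ge\sqrt2r$. On a coordinate circle, $|e-z|^2=\delta+t^2$ for a constant $\delta$ and an arclength parameter $t\in[-2,2)$. For Borel $A\subset\R$, the set $\{t:\delta+t^2\in A\}$ has measure at most $2|A|^{1/2}$. Consequently $\{2^nf\notin\Z\}$ has measure at most $2(2^n\ell_n)^{1/2}$ in every coordinate circle.

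List the bumps as $f_1,f_2,\dots$, each occurring infinitely often. Let $C_j\ge1$ be an $\omega$-continuity constant for $f_j$. Choose powers of two $N_j$ such that $\{N_jf_j\notin\Z\}$ has measure at most $2^{-j}$ in every coordinate circle. Then choose integers $M_j\ge2^jC_j$ such that $M_{j+1}$ is a multiple of $(j+1)M_jN_j$. Define
\[
g=\sum_{j\ge1}\frac{f_j}{M_j},\qquad E=\{e:N_jf_j(e)\in\Z\text{ for all large }j\}.
\]
The function $g$ is $\omega$-continuous with values in $[0,1]$. Property (i) follows from the Borel--Cantelli lemma. Because every bump recurs, all the $f_j$ are rational on $E$.

\emph{Independence.}
Take $e_i$ and $q_i$ as in (ii), and put $b_j=\sum_iq_if_j(e_i)$ and $q=\sum_i|q_i|$. Each $b_j$ is rational, $|b_j|\le q$, and $N_jb_j\in\Z$ for $j\ge j_0$, say. Some bump equals $1$ at a point $e_i$ with $q_i\ne0$ and vanishes at the other points. Hence $b_j\ne0$ for infinitely many $j$.

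Suppose that $\sum_iq_ig(e_i)=\sum_jb_j/M_j$ is rational. Then the tails $r_j=\sum_{i>j}b_i/M_i$ are rational; let $B$ be the denominator of $r_{j_0}$. For $j\ge j_0$, the number $BM_jN_jr_j$ is an integer, and
\[
|BM_jN_jr_j|\le\frac{2qBM_jN_j}{M_{j+1}}\le\frac{2qB}{j+1}.
\]
So $r_j=0$, and therefore $b_j=0$, for all large $j$. This contradiction proves (ii).\qed

\section{Technical Details}\label{sec_details}

\subsection{Measurability in Proposition \ref{prop_flow}}\label{sec_meas}

For $G\in\D$ and $h\in H$, the quotients $m(G(w+h/m)-G(w))$ converge in probability to $\partial_hG$ as $m\to\infty$. For any event $A$, the indicators $I(w+h/m\in A)$ converge in probability to $I(w\in A)$. Both facts are standard consequences of the Cameron--Martin theorem. Taking $A=\{\chi_n\ne0\}$ extends the first fact to locally Sobolev functionals.

Fix an orthonormal basis $(h_i)$ of $H$, and let $\Lambda_l(t,z)$ be the law of the matrix $(\partial_{h_i}\Phi_t(z,\cdot))_{i\le l}$. It is the weak limit of the laws of the corresponding matrices of difference quotients, which are Borel in $(t,z)$. Hence $\Lambda_l$ is a Borel kernel, and
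\[
q_j(t,z)=\lim_{l\to\infty}\Lambda_l(t,z)(\rank\ge j)
\]
is Borel.

Now identify $\Omega_2$ with $\Omega$ and $H_2$ with $H$. By the flow property and quasi-invariance of Wiener measure, $F=\Phi_t(x_0,\cdot)$ satisfies
\[
F(w_1,w_2+h_i/m)=\Phi_{t-s}(z,w_2+h_i/m)\quad\text{a.s.},\qquad z=\Phi_s(x_0,w_1),
\]
for all $i$ and $m$. Given $w_1$, the difference quotients of $F$ along $H_2$ therefore have the law of those of $\Phi_{t-s}(z,\cdot)$. Testing against bounded continuous functions and letting $m\to\infty$, we find that the first $l$ columns of $D_2F$ have conditional law $\Lambda_l(t-s,z)$. Letting $l\to\infty$ gives \eqref{restart}.

\subsection{The Sobolev flow of a locally Lipschitz equation}\label{sec_lip}

For globally Lipschitz coefficients on $\R^d$, the solution has a version $\Phi$ that is continuous in $(t,x)$ and has the flow property \citep{kunita1990}. By \citet[Theorem 2.2.1]{nualart2006}, each $X(t)$ belongs to $\D^d$ and
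\begin{equation}\label{moment}
\sup_{r\le t}\E\Big[\sup_{r\le s\le t}|D_rX(s)|^p\Big]<\infty,\qquad p<\infty.
\end{equation}
For $\cS=\T^d$, lift the equation periodically to $\R^d$ and choose a Borel lift of the initial point. Composing the solution with the usual smooth embedding of the torus in $\R^{2d}$ gives a Sobolev flow.

For open $\cS\subset\R^d$, let $\cS_n$ be relatively compact open subsets increasing to $\cS$. Let $X^n$ solve an equation with globally Lipschitz coefficients that agree with $b$ and $\sigma$ on the closure of $\cS_n$. Since there is no explosion, almost surely $X^n=X$ on $[0,t]$ for all large $n$. The limit of the corresponding flows, defined to be $x$ wherever it does not exist in $\cS$, is Borel and has the flow property. Set
\[
F_n=X^n(t),\qquad\chi_n=\min_{s\le t}\operatorname{dist}(X^n(s),\R^d\setminus\cS_n).
\]
Then $F_n=X(t)$ on $\{\chi_n\ne0\}$, and the union of these events has probability one.

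It remains to see that $\chi_n\in\D$. Replace the minimum by one over finitely many times $s_i$. By the Lipschitz chain rule and locality of $D$, the resulting functional belongs to $\D$, with derivative bounded by a fixed multiple of $\max_i|DX^n(s_i)|$. By \eqref{moment}, this bound is uniform in $L^p$ over the choice of times. An $L^p$ limit of a sequence that is bounded in $\D^{1,p}$, $p>1$, belongs to $\D^{1,p}$ \citep[Lemma 1.5.3]{nualart2006}. Letting the times become dense completes the verification.

\subsection{Reflected diffusions}\label{sec_reflect}

Let $\Gamma$ be a Skorokhod map on a closed convex polyhedron, defined on all continuous paths that start in it and Lipschitz in the uniform norm; see \citet{dupuis1991} for sufficient conditions. Let $b$ be Lipschitz, let $\sigma$ be any constant matrix, and let
\[
X=\Gamma\Big(x+\int_0^\cdot b(X(s))\,ds+\sigma W\Big).
\]
By Gronwall's inequality, the solution is unique, and $X(t)$ is Lipschitz in $x$ and in the path of $W$ on $[0,t]$. Uniqueness gives the flow property, and $X$ is a Feller process. Polygonal approximation of $W$ shows that $X(t)\in\D^d$, since the approximating functionals have uniformly bounded derivatives. So $X$ has a Sobolev flow, and the conclusion of Theorem \ref{thm_pos} holds whenever it is Harris recurrent.

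\end{document}
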